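# Shortest homology bases: optimal accuracy from point samples, faster than matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey, Sun and Wang approximate a shortest basis of $H_1(M;\mathbb F_2)$ from an $\varepsilon$-sample of a manifold $M\subset\mathbb R^d$ of reach $\rho$. Their best relative error bound is $O((\varepsilon/\rho)^{2/3})$. We achieve $O((\varepsilon/\rho)^2)$ with an absolute constant, and show that this is optimal. Our running time is $\tilde O(dm^2)$, where $m$ is the number of edges of the Rips complex. The best previous exponent of $m$ was the matrix multiplication exponent $\omega$. We also compute an exact shortest homology basis of any weighted complex, and hence a minimum cycle basis of any graph, faster than matrix multiplication.

## 1. Introduction

Homology is taken over $\mathbb F_2$. Let $X$ be a closed Riemannian manifold or an edge-weighted simplicial complex, and let $k=\dim H_1(X)$. Let $H_{\le W}$ be the subspace of $H_1(X)$ spanned by loops of length at most $W$, and put
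$$\ell_i(X)=\min\{W:\dim H_{\le W}\ge i\},\qquad \ell(X)=\sum_{i=1}^k\ell_i(X).$$
In any basis sorted by length, the $i$-th loop has length at least $\ell_i$. The greedy basis attains all these bounds, so $\ell(X)$ is the length of a shortest basis. On a manifold the minima exist by Arzelà–Ascoli. Each greedy loop is shortest in its free homotopy class, so it is a closed geodesic.

Throughout, $M\subset\mathbb R^d$ is a smooth closed submanifold of positive dimension and reach at least $\rho$. An *$\varepsilon$-sample* is a set $P\subset M$ of $n$ points such that every point of $M$ is within $\varepsilon$ of $P$. The Rips complex $\mathcal R^r(P)$ consists of the subsets of $P$ of diameter at most $r$. Only 2-skeleta of complexes are used.

### Previous results

**Point samples.** Suppose $4\varepsilon\le r\le\frac12\sqrt{3/5}\,\rho$ and $r$ is at most the convexity radius of $M$. The main theorem of Dey, Sun and Wang [DSW] computes loops of total length between
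$$\frac{\ell(M)}{1+4r^2/(3\rho^2)}\qquad\text{and}\qquad\Bigl(1+\frac{4\varepsilon}{r}\Bigr)\ell(M).\tag{1}$$
It takes time $O(n(n+n_e)^2(n_e+n_t))$, where $\mathcal R^{2r}(P)$ has $n_e$ edges and $n_t$ triangles. The best choice of $r$ gives error $O((\varepsilon/\rho)^{2/3})$. I know of no later improvement of (1).

More is known about estimating geodesic *distances*. Graph distances have an $O(\varepsilon^2/r^2)$ upper error when $M$ is isometric to a convex domain [AJP]. Arias-Castro and Chau [AC] obtain the optimal rate $\varepsilon^2$, with constants depending on $M$, by reconstructing the manifold. See [ABL] for random samples.

**Complexes.** Consider a complex with $m$ edges and $N$ simplices. The $O(N^4)$ algorithm of [DSW] was improved to $O(N^\omega+N^2k^{\omega-1})$ in [BCCDW] and to $O(N^\omega+N^2k)$ in [DLW]. Dhar, Natarajan and Rathod [DNR] give Monte Carlo algorithms with times $\tilde O(m^\omega)$ and $\tilde O(N^2k+Nmk^2+mk^3)$. The first reduces the time for (1) to $\tilde O(n_e^\omega)$ in fixed dimension. Even for graphs, the best previous bound is the Monte Carlo $O(m^\omega)$ of Amaldi et al. [AIJMR].

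### New results

Our algorithms are Monte Carlo and run on a real RAM. They succeed with high probability (w.h.p.), meaning that the failure probability is any prescribed inverse polynomial in the input size. The notation $\tilde O$ hides polylogarithmic factors in that size.

**Theorem 1.** Let $P$ be an $\varepsilon$-sample of $M$, let $4\varepsilon\le r\le\rho/2$, and let $m$ be the number of edges of $\mathcal R^r(P)$. Put
$$\zeta=\frac{\min\{r,210\varepsilon\}^2}{7\rho^2}.$$
Given $P,\varepsilon,r$, one can compute in time $\tilde O(dm^2)$ closed polygons $g_1,\dots,g_k$ within distance $\zeta\rho$ of $M$ whose nearest-point projections form a basis of $H_1(M)$, and such that
$$(1-\zeta)\,\ell_i(M)\le \operatorname{Len}(g_i)\le\Bigl(1+\Bigl(\frac{4\varepsilon}{r}\Bigr)^2\Bigr)\ell_i(M)\qquad(1\le i\le k).$$
If the loops are required to be cycles of $\mathcal R^r(P)$, the same holds with $\zeta$ replaced by $r^2/(7\rho^2)$.

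This improves both sides of (1), needs weaker geometric hypotheses, and controls each loop separately. Unlike [DSW], the algorithm is randomized and takes $\varepsilon$ as input. For $r=\rho/2$ the error is $O(\varepsilon^2/\rho^2)$, which is optimal by the next theorem.

**Theorem 2.** There is an absolute constant $c>0$ with the following property. For every manifold dimension and all $0<\varepsilon\le\rho$, there are manifolds $M_0,M_1$ of reach at least $\rho$ with a common $\varepsilon$-sample and
$$\ell(M_1)\ge(1+c\varepsilon^2/\rho^2)\,\ell(M_0).$$

Let $\omega(1,\beta,1)$ be the exponent of multiplying an $n\times n^\beta$ matrix by an $n^\beta\times n$ matrix in characteristic 2. Define $\beta$ and $\sigma$ by
$$\sigma=\omega(1,\beta,1)=3-\beta.$$

**Theorem 3.** Let $K$ be a simplicial complex with $m$ edges, nonnegative edge weights and no isolated vertices.

- (a) A shortest basis of $H_1(K)$ can be computed in time $m^{\sigma+o(1)}$.
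- (b) It can also be computed in time $\tilde O(m^2(k+1))$.
- (c) If the weights lie in $[1,W]$ and $0<\delta\le1$, a basis whose $i$-th cycle has weight at most $(1+\delta)\ell_i(K)$ can be computed in time $\tilde O(m^2\delta^{-1}\log 2W)$.

Splitting a rectangular product into square ones gives $\sigma\le3-1/(\omega-1)$. So $\sigma<\omega$ whenever $\omega>2$. The bounds available before 2026 give $\sigma<2.214$ [CK] and $\omega<2.372$.

Recent preprints [O, U, ABZ] give, over every field, $\omega\le9/4$ and $\omega(1,x,1)\le1+x+1/(4x)$ for $\frac12\le x\le1$. With these, $\sigma\le(10-\sqrt2)/4$. The time for exact homology bases and minimum cycle bases then drops from $m^{2.25+o(1)}$ to $O(m^{2.147})$. Theorems 1, 3(b) and 3(c) use no fast matrix multiplication.

Sections 2–4 prove Theorem 3 by encoding every candidate cycle, however long, as a vector with $O(\log n)$ nonzero entries. Sections 5–7 treat point samples.

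## 2. Reduction to a sparse matrix

Let $K$ have $n$ vertices, edge set $E$ of size $m$, and $t=O(m^{3/2})$ triangles. We may assume that the weights $w$ are positive. Otherwise add a formal positive infinitesimal to each; the exact algorithms only add and compare weights. Write $d_K$ for graph distance.

We use Horton's candidate cycles [Ho]. For each vertex $v$, fix a shortest-path tree $T_v$ of its component. For an edge $e=xy$ of that component, put
$$C(v,e)=T_v[v,x]+e+T_v[y,v],\qquad \lambda(v,e)=d_K(v,x)+w(e)+d_K(y,v).$$
The chain $C(v,e)$ is zero or a simple cycle, and its weight is at most $\lambda(v,e)$. List the candidates as $C_1,C_2,\dots$ with $\lambda_1\le\lambda_2\le\cdots$. Then
$$H_{\le W}=\operatorname{span}\{[C_j]:\lambda_j\le W\}.\tag{2}$$
Indeed, every cycle is an edge-disjoint sum of simple cycles. A simple cycle $C$ through $v$ equals $\sum_{e\in C}C(v,e)$, and $\lambda(v,e)\le w(C)$ for each term.

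Call a vector *sparse* if it has $\tilde O(1)$ nonzero entries.

**Lemma 4.** In time $\tilde O(nm+t)$ one can construct a list $A_0$ of $t+\tilde O(n)$ sparse vectors and a sparse vector $a_j$ for each candidate, all in $\mathbb F_2^\mu$ with $\mu=m+\tilde O(n)$, with the following property. There is an isomorphism
$$\mathbb F_2^\mu/\operatorname{span}A_0\;\cong\;\mathbb F_2^E/\{\text{boundaries}\}\;\supseteq H_1(K)$$
that sends each $a_j$ to an element of $[C_j]+H_{\le\lambda_j/2}$.

*Proof.* We use the tree cover of Thorup and Zwick [TZ, §4]. In expected time $\tilde O(m)$ it provides rooted subtrees of the graph, of total size $\tilde O(n)$, and a number $\alpha=O(\log n)$. For any $x,y$ in one component, one can find in time $\tilde O(1)$ a tree of the cover that joins them by a path of length at most $\alpha\,d_K(x,y)$.

Take one coordinate for each edge, and one for each pair $(T,x)$ with $T$ in the cover and $x\in T$. Define $\Phi:\mathbb F_2^\mu\to\mathbb F_2^E$ by
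$$\Phi(e)=e,\qquad \Phi(T,x)=\text{the path in $T$ from $x$ to its root}.$$
Let $A_0$ consist of:

- the boundaries of the triangles;
- the vectors $(T,\text{root of }T)$;
- the vectors $(T,x)+(T,x^+)+xx^+$, where $x^+$ is the parent of $x$ in $T$.

Vectors of the last two kinds lie in $\ker\Phi$. By induction on depth, they reduce any vector $a$ to $\Phi(a)$, so they span $\ker\Phi$. Hence $\Phi$ induces the required isomorphism.

Let $C_j=C(v,e)$ and $\tau=\lambda_j/(2\alpha+2)$. From each endpoint of $e$, climb $T_v$ until reaching $v$, alternating two moves. A *jump* goes from the current vertex $x$ to its highest ancestor $x'$ with $d_K(x,x')\le\tau$, possibly $x$ itself. A *step* follows the edge to the parent.

A jump and the following step cover distance more than $\tau$, so there are $O(\alpha)$ moves. With $2^i$-th ancestors precomputed, each takes time $O(\log n)$.

Let $a_j$ be the sum of $e$, the edges of the steps, and $(T,x)+(T,x')$ for each nontrivial jump, where $T$ is the tree supplied for $x,x'$. This vector is sparse. Moreover, $\Phi(a_j)+C_j$ is a sum of closed walks, one per jump, each of length at most $(1+\alpha)\tau=\lambda_j/2$. ∎

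By (2), $H_{\le\lambda_j/2}$ is spanned by candidates before $C_j$. Induction on $j$ therefore gives, modulo $A_0$,
$$\operatorname{span}(a_1,\dots,a_j)=\operatorname{span}([C_1],\dots,[C_j])\quad\text{for all }j.\tag{3}$$

## 3. Selecting independent sparse vectors

Linear independence is unchanged by field extension. We work in a field $\mathbb F\supset\mathbb F_2$ of sufficiently large polynomial size. A matrix is *fast* if its dimensions are $\tilde O(\mu)$ and both it and its transpose can be applied to a vector in time $\tilde O(\mu)$. We use two published results.

- **(W)** The rank of a fast matrix, and a uniformly random vector in its kernel, can be computed w.h.p. in time $\tilde O(\mu^2)$ [W, KS]. Rectangular matrices are padded with zeros.
- **(I)** The explicit inverse of a fast nonsingular matrix can be computed in expected time $\mu^{\sigma+o(1)}$ [CK, §2], building on [EGGSV].

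We also need the sampling lemma of Karger, Klein and Tarjan [KKT]. Related sampling is applied to sparse linear systems in [FS].

**Lemma 5.** Let $S$ be an ordered list of vectors in $\mathbb F^\mu$. Form a *half-sample* $S'$ by keeping each member independently with probability $1/2$. Call $a\in S$ *new* if it is not spanned by the members of $S'$ preceding it. W.h.p. only $\tilde O(\mu)$ members are new.

*Proof.* Toss the coins in order. Whether a vector is new is determined before its coin is tossed. Each new vector that is kept raises the rank of $S'$, so at most $\mu$ of them are kept. Apply a Chernoff bound. ∎

**Lemma 6 (extending a basis).** Let $X,Y$ be lists of sparse vectors in $\mathbb F^\mu$, with $N$ members in total. In time $\tilde O(\mu^2+N)$ one can select members of $Y$ that form a basis of $\operatorname{span}(X,Y)/\operatorname{span}X$.

*Proof.* We first reduce any list $S$ to a spanning sublist of size $\tilde O(\mu)$. Recursively find such a sublist $F$ of a half-sample of $S$. Use (W) to draw a random row vector $y$ annihilating $F$, and add to $F$ every $a\in S$ with $ya\ne0$. W.h.p. these are exactly the members outside $\operatorname{span}F$, and Lemma 5 bounds their number by $\tilde O(\mu)$. The recursion has logarithmic depth. So we may assume $|X|,|Y|=\tilde O(\mu)$.

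Write $\operatorname{rk}$ for rank modulo $\operatorname{span}X$. Call a member $a$ of $Y'\subseteq Y$ *essential* if $\operatorname{rk}(Y'\setminus a)<\operatorname{rk}Y'$. Equivalently, its coordinate vanishes on the kernel of $[X\mid Y']$. Thus the essential members are independent modulo $X$, and one random kernel vector identifies all of them w.h.p.

Let $f(j)$ be the expected rank of a uniformly random $j$-subset of $Y$. The number of essential members of $Y'$ is
$$\sum_{a\in Y'}\bigl(\operatorname{rk}Y'-\operatorname{rk}(Y'\setminus a)\bigr),$$
so for a random $j$-subset its expectation is $j(f(j)-f(j-1))$.

Put $h=\sum_{j=1}^{|Y|}1/j$. Choose $j$ with probability $1/(jh)$, and then choose a random $j$-subset $Y'$. The expected number of essential members telescopes to $(\operatorname{rk}Y)/h$. Select them and move them from $Y$ to $X$.

Each such round costs $\tilde O(\mu^2)$ and multiplies the expected remaining rank by $1-1/h$. After polylogarithmically many rounds, the remaining rank is zero w.h.p. ∎

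The *profile* of an ordered list consists of the members not spanned by earlier members.

**Lemma 7 (the profile).** The profile of a list of $N\le\mu^{O(1)}$ sparse vectors in $\mathbb F^\mu$ can be computed in time $\tilde O(N)+\mu^{\sigma+o(1)}$.

*Proof.* Append the list $I$ of unit vectors, so that the rank is $\mu$.

*Short lists.* Suppose first that the list has $\tilde O(\mu)$ members. Split it into $\tilde O(\mu/b)$ consecutive blocks $A_1,A_2,\dots$ of at most $b=\lceil\mu^\beta\rceil$ columns. Let $F_j=\operatorname{span}(A_1,\dots,A_j)$, and compute every $r_j=\dim F_j$ by (W).

Put $R_j=\operatorname{diag}(z)V_j$. Here $z$ is random, and $V_j$ is a Vandermonde matrix with distinct nodes, one row per column of $A_j$, and $r_j-r_{j-1}$ columns. If $X_j$ represents $A_j$ in a basis of $F_j/F_{j-1}$, then Cauchy–Binet gives
$$\det(X_jR_j)=\sum_{Q}\det (X_j)_{*,Q}\,\det (V_j)_{Q,*}\prod_{i\in Q}z_i .$$
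This polynomial in $z$ is nonzero, because $X_j$ has full row rank and all maximal minors of $V_j$ are nonzero. By Schwartz–Zippel, w.h.p. the first $r_j$ columns of
$$B=[A_1R_1\mid A_2R_2\mid\cdots]$$
form a basis of $F_j$, for every $j$.

The matrix $B$ is fast, by fast multipoint evaluation and its transpose. Compute $B^{-1}$ by (I), and then all $B^{-1}A_j$ in total time $\tilde O(\mu^2)$. Rows $r_{j-1}+1,\dots,r_j$ of $B^{-1}A_j$ represent $A_j$ in $F_j/F_{j-1}$. The profile of this submatrix is the part of the desired profile in block $j$. The submatrix is at most $b\times b$, so dense elimination finds its profile in time $b^{\omega+o(1)}$ [JPS].

The total time is $\mu^{o(1)}\bigl(\mu^\sigma+(\mu/b)(\mu^2+b^\omega)\bigr)$. This is $\mu^{\sigma+o(1)}$, because $3-\beta=\sigma$ and
$$1-\beta+\beta\omega\le\omega-(1-\beta)\le\omega(1,\beta,1)=\sigma.$$
The first inequality uses $\omega\ge2$. The second follows by splitting a square product into rectangular ones.

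*Long lists.* Given $S$, take a half-sample $S'$ and recursively compute the profile of $(S',I)$. It forms a fast nonsingular matrix. Invert it by (I), and let $u_1,\dots,u_\mu$ be the rows of the inverse. Choose random $z_l\in\mathbb F$ and compute all $y_i=\sum_{l>i}z_lu_l$ in time $\tilde O(\mu^2)$.

Suppose $a\in S$ is preceded by exactly $i$ members of that profile. Then $a$ is new if and only if $u_la\ne0$ for some $l>i$. W.h.p. this is equivalent to $y_ia\ne0$, which takes time $\tilde O(1)$ to test.

The list $\Lambda$ of new vectors contains the profile of $S$, so $(\Lambda,I)$ and $(S,I)$ have the same profile. By Lemma 5, $(\Lambda,I)$ is a short list. The recursion has logarithmic depth. ∎

## 4. Proof of Theorem 3

Apply Lemma 4. It gives $N=\tilde O(nm+t)=\tilde O(m^2)$ vectors in dimension $\mu=\tilde O(m)$.

**(a)** Compute the profile of $(A_0,a_1,a_2,\dots)$ by Lemma 7, and return $C_j$ for each $a_j$ in it. By (3), these are the candidates whose classes are independent of all earlier candidates. They form a basis, and by (2) the $i$-th has $\lambda_j\le\ell_i(K)$. So the basis is shortest.

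**(b)** Lemma 6 computes the dimension of the space (3), for any given $j$, in time $\tilde O(m^2)$. Binary search finds the $k$ indices at which this dimension increases.

**(c)** Choose $\tau_0>0$ with $H_{\le\tau_0}=0$, and put $\tau_u=(1+\delta)^u\tau_0$. For each $u\ge1$ with $\tau_{u-1}<\max_j\lambda_j$, apply Lemma 6 to
$$X=A_0\cup\{a_j:\lambda_j\le\tau_{u-1}\},\qquad Y=\{a_j:\tau_{u-1}<\lambda_j\le\tau_u\}.$$
For $a_j\in Y$ we have $\lambda_j/2\le\tau_{u-1}$, so $a_j$ and $[C_j]$ agree modulo $H_{\le\tau_{u-1}}$. By (2) and (3), the selected candidates form a basis of $H_{\le\tau_u}/H_{\le\tau_{u-1}}$. Over all $u$, they form a basis of $H_1(K)$.

If $\tau_{u-1}<\ell_i\le\tau_u$, at least $i$ selected cycles have weight at most $\tau_u\le(1+\delta)\ell_i$. The running time is
$$\tilde O\bigl((\mu^2+N)\,\delta^{-1}\log(2+\max_j\lambda_j/\tau_0)\bigr).\tag{4}$$
Finally take $\tau_0=1$ and use $\lambda_j\le2nW$. ∎

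## 5. Geometry of the sample

Assume $4\varepsilon\le r\le\rho/2$. Put $K=\mathcal R^r(P)$ and
$$\delta=\varepsilon^2/r^2\le1/16.$$
Let $s(x)$ be a nearest sample point to $x\in M$, and let $d_M$ be geodesic distance. Balls $B(x,R)$ are closed. We use three standard facts, from [F, Theorem 4.8] and [NSW, Proposition 6.1].

**(G1)** The nearest-point projection $\pi$ is a deformation retraction of $U=\{y:\operatorname{dist}(y,M)<\rho\}$ onto $M$. It is $(1-\eta/\rho)^{-1}$-Lipschitz on the points within distance $\eta<\rho$ of $M$. We identify $H_1(U)$ with $H_1(M)$.

**(G2)** If $\nu$ is a unit normal at $x\in M$, then $\operatorname{dist}(x+\rho\nu,M)=\rho$. Hence $\operatorname{dist}(y,M)\le\eta\le\rho$ implies $|y-x-\rho\nu|\ge\rho-\eta$. Squaring gives
$$\langle y-x,\nu\rangle\le\frac{|y-x|^2}{2\rho}+\eta.\tag{5}$$

**(G3)** The second fundamental form satisfies $|\mathrm{II}(v,v)|\le|v|^2/\rho$. So a geodesic of speed $L$ has normal acceleration of size at most $L^2/\rho$. By polarization and the Gauss equation, sectional curvatures have absolute value at most $2/\rho^2$. By Fenchel's theorem, closed geodesics have length at least $2\pi\rho$.

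Any ball of radius less than $\rho$ centered on $M$ is a convex subset of $U$. So paths in such a ball with the same endpoints are homotopic in $U$.

### 5.1 Local convex hulls

Estimates of the following kind appear in [ALS] and [Di].

**Lemma 8.**

- (a) If $S\subset M$ lies in a ball of radius $R<\rho$, then $\operatorname{conv}S$ lies within $R^2/(2\rho-R)$ of $M$.
- (b) Every $x\in M$ is within $\xi=9\varepsilon^2/(2\rho)$ of $\operatorname{conv}(P\cap B(x,3\varepsilon))$.

*Proof.* (a) Let $y=\sum c_ip_i$ be a convex combination of points of $S$. The mean minimizes mean squared distance, so $\sum c_i|p_i-y|^2\le R^2$. In particular $\eta:=\operatorname{dist}(y,M)\le R$. If $\eta>0$, apply (5) to each $p_i\in M$, with $x=\pi(y)$ and $\nu=(y-x)/\eta$. Averaging gives $\eta\le(R^2+\eta^2)/(2\rho)$, and the claim follows.

(b) By separation, it suffices to find, for each unit vector $u$, a point $p\in P\cap B(x,3\varepsilon)$ with $\langle u,p-x\rangle\le\xi$. Write $u=-cv+u^\perp$, where $c\ge0$, $v$ is a unit tangent at $x$, and $u^\perp$ is normal. Take $p=s(\exp_x(2\varepsilon v))$. Then $|p-x|\le3\varepsilon$ and
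$$\langle v,p-x\rangle\ge2\varepsilon-2\varepsilon^2/\rho-\varepsilon>0.$$
By (5), $\langle u^\perp,p-x\rangle\le\xi$. ∎

By (a), a chord $pq$ of $M$ of length $D\le\rho/2$ lies within $D^2/(7\rho)$ of $M$. Projecting it gives
$$d_M(p,q)\le\frac{D}{1-D^2/(7\rho^2)}\le\frac{16}{15}D.\tag{6}$$
Since $\varepsilon\le\rho/8$, we also get $d_M(x,s(x))\le\varepsilon':=1.003\,\varepsilon$.

### 5.2 Rounding a closed geodesic

The map $|K|\to U$ that is affine on simplices induces $\phi:H_1(K)\to H_1(M)$.

**Lemma 9.** For every closed geodesic $\gamma$ of length $L$, there is a closed walk $p_0p_1\cdots p_J$ in $K$ whose class maps to $[\gamma]$ and which satisfies
$$\sum_i d_M(p_i,p_{i+1})\le(1+10\delta)L.$$

*Proof.* Parametrize $\gamma$ by arclength. Put $J=\lceil L/(r-2\varepsilon)\rceil$, $a=L/J$ and $p_i=s(\gamma(ia))$. Then $|p_i-p_{i+1}|\le r$, so these points form a closed walk, possibly with repetitions. The $i$-th arc and the $i$-th chord both lie in $B(\gamma(ia),r)$. Hence the straight-line homotopy from the walk to $\gamma$ stays in $U$.

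Since $L\ge4\pi r$,
$$1/a\le1/(r-2\varepsilon)+1/L\le2.08/r.$$
Write $p_i=\exp_{\gamma(ia)}V_i$ with $|V_i|\le\varepsilon'$ and $V_J=V_0$. On each arc, interpolate the $V_i$ linearly in a parallel frame. This gives a continuous periodic field $V$ along $\gamma$ with $|V|\le\varepsilon'$. Its covariant derivative satisfies
$$|V'|\le2\varepsilon'/a\le4.2\sqrt\delta\le1.05 .$$
The curve $c(t)=\exp_{\gamma(t)}V(t)$ visits the $p_i$ in order, so it suffices to bound its length.

We have $c'(t)=Y(1)$, where $Y$ is the Jacobi field along $u\mapsto\exp_{\gamma(t)}(uV(t))$ with $Y(0)=\gamma'(t)$ and $Y'(0)=V'(t)$. By (G3), $|Y''|\le2\theta|Y|$, where $\theta=(\varepsilon'/\rho)^2\le0.252\,\delta\le0.016$. In a parallel frame, Taylor's formula gives
$$|Y(u)-Y(0)-uY'(0)|\le\theta\max_{[0,1]}|Y|\qquad(0\le u\le1).$$
Hence $\max|Y|\le2.05/(1-\theta)\le2.1$. Using $x\le(1+x^2)/2$, we obtain
$$|c'|\le|\gamma'+V'|+2.1\theta\le1+\langle\gamma',V'\rangle+\tfrac12|V'|^2+2.1\theta\le1+\langle\gamma',V'\rangle+10\delta.$$
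Because $\gamma$ is a closed geodesic, $\langle\gamma',V'\rangle$ is the derivative of the periodic function $\langle\gamma',V\rangle$. Its integral is therefore zero. ∎

**Lemma 10.** The map $\phi$ is an isomorphism.

*Proof.* Closed geodesics generate $H_1(M)$, so Lemma 9 gives surjectivity.

The homology of $M$ can be computed from singular simplices of diameter at most $r/2$ [Ha, Proposition 2.21]. Apply $s$ to the vertices of such a simplex, with result zero if a vertex repeats. Since $r/2+2\varepsilon\le r$, this is a chain map into $K$. It induces $\psi:H_1(M)\to H_1(K)$.

An edge $pq$ of $K$ is homotopic in $U$ to a minimizing geodesic. Cut that geodesic into four equal arcs, each of length at most $4r/15$. Applying $s$ to their endpoints gives $p=p_0,p_1,\dots,p_4=q$. The sets
$$\{p_0,p_1,p_2\},\qquad\{p_2,p_3,p_4\},\qquad\{p_0,p_2,p_4\}$$
are simplices of $K$, because $4r/15+2\varepsilon\le r$ and $8r/15+\varepsilon\le r$. So the walk $p_0\cdots p_4$ differs from $pq$ by a boundary. Hence $\psi\phi$ is the identity. ∎

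### 5.3 Computing local geodesics

Chords cut through space, which causes the $r^2/\rho^2$ error in (1). We replace them by polygons much closer to $M$. The key fact is that a low-energy path near $M$ must be near the geodesic. For $x:[0,1]\to\mathbb R^d$, write $\mathcal E(x)=\int_0^1|x'|^2$.

**Lemma 11.** Let $\gamma:[0,1]\to M$ be a geodesic of speed $L$. Let $x$ be a piecewise smooth path with the same endpoints, within distance $\eta\le\rho$ of $M$. Then
$$(4-L^2/\rho^2)\,\|x-\gamma\|_\infty^2\le\mathcal E(x)-L^2+2L^2\eta/\rho .$$

*Proof.* For any $e$ vanishing at $0$ and $1$, integration by parts gives
$$\mathcal E(\gamma+e)=L^2-2\int\langle\gamma'',e\rangle+\int|e'|^2.\tag{7}$$
Take $e=x-\gamma$. By (G3) and (5),
$$\langle\gamma'',e\rangle\le\frac{L^2}{\rho}\Bigl(\frac{|e|^2}{2\rho}+\eta\Bigr).$$
Also $\int|e'|^2\ge(\int|e'|)^2\ge4\|e\|_\infty^2$. Substitute both bounds into (7). ∎

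**Lemma 12.** For each edge $pq$ of $K$, one can compute a polygonal path from $p$ to $q$ that lies within $\zeta\rho$ of $M$ and has length at most $(1+2\delta)d_M(p,q)$. The time is $O(dn\delta^{-1}\log\delta^{-1})$.

*Proof.* Let $D=|p-q|$. Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $p$ to $q$, with speed $L\le16D/15$. We maintain a path $x$ and a number $h\le D/14$ such that
$$\|x-\gamma\|_\infty\le h.\tag{8}$$
Initially $x$ is the chord and $h=D/14$. Then (8) holds, because the linear interpolation error is at most $L^2/(8\rho)\le D/14$.

While $h\ge15\varepsilon$, perform the following round.

1. Put $J=\lceil2D/h\rceil$ and $t_i=i/J$. Let $S_0=\{p\}$, $S_J=\{q\}$, and $S_i=P\cap B(x(t_i),h+3\varepsilon)$ for $0<i<J$.
2. Minimize $J\sum_i|y_{i+1}-y_i|^2$ over $y_i\in\operatorname{conv}S_i$, to additive error $\delta D^2$.
3. Let $y$ be the piecewise linear path with $y(t_i)=y_i$. Replace $x$ by $y$ and $h$ by $3h/4$.

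The objective in step 2 equals $\mathcal E(y)$. Note that $J\le2.08D/h\le0.14L/\varepsilon$.

*Distance to $M$.* By (8), $|x(t_i)-x(t_{i+1})|\le2h+L/J$. So $S_i\cup S_{i+1}$ lies in a ball of radius
$$2h+L/(2J)+3\varepsilon\le2.5h<0.09\rho.$$
By Lemma 8(a), $y$ lies within $\eta=3.3h^2/\rho$ of $M$.

*Energy.* By (8) and Lemma 8(b), there is a feasible choice $\gamma(t_i)+e_i$ with $|e_i|\le\xi$ and $e_0=e_J=0$. Let $e$ interpolate the $e_i$ linearly. By Cauchy–Schwarz and (7), this choice has objective at most
$$\mathcal E(\gamma+e)\le L^2+2L^2\xi/\rho+4J^2\xi^2\le L^2(1+11\varepsilon^2/\rho^2)\le L^2(1+3\delta).$$
Therefore $\mathcal E(y)\le L^2(1+4\delta)$, and $\operatorname{Len}(y)\le\sqrt{\mathcal E(y)}\le(1+2\delta)L$.

*The invariant.* We have $L^2/\rho^2\le0.285$ and $4\delta L^2\le4.6\varepsilon^2$. Lemma 11 gives
$$3.7\,\|y-\gamma\|_\infty^2\le4.6\varepsilon^2+1.89h^2\le2h^2.$$
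So $\|y-\gamma\|_\infty\le3h/4$, and (8) is preserved.

*The output.* If no round is performed, then $D\le\min\{r,210\varepsilon\}$, and the chord has the required properties. Otherwise the last round starts with $h\le\min\{r/14,20\varepsilon\}$, which gives $3.3h^2/\rho\le\zeta\rho$.

*Time.* There are $O(\log\delta^{-1})$ rounds, and forming the sets costs $O(dnJ)$ per round. We have $S_i\subset B(\gamma(t_i),2.2h)$. By (G3),
$$|\gamma(t_i)-\gamma(t_j)|\ge L|t_i-t_j|/2\ge|i-j|h/5.$$
So each sample point lies in $O(1)$ of the nonempty sets $S_i$. A linear function can therefore be minimized over $\prod_i\operatorname{conv}S_i$ in time $O(dn)$.

For step 2 use the Frank–Wolfe method [J, Theorem 1]. On a convex quadratic, it has error $O(C/T)$ after $T$ linear minimizations, where $C$ bounds the quadratic part on differences of feasible points. Here $\operatorname{diam}S_i\le2.4h$, so we may take $C=J^2(4.8h)^2=O(D^2)$. Thus $T=O(1/\delta)$ suffices. ∎

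### 5.4 Counting neighbors

**Lemma 13.** The complex $K$ has no isolated vertex. If $\dim M\ge2$, then for each edge $pq$ at least $1/(36\delta)$ sample points are within $r$ of both $p$ and $q$. In that case also $n/\delta=O(m)$ and $1/\delta=O(\sqrt m)$.

*Proof.* For $x\in P$, the proof of Lemma 8(b) produces a different sample point within $3\varepsilon$ of $x$.

Now let $\dim M\ge2$ and $z\in M$, and choose a 2-plane $\Pi\subset T_zM$. On the disc $|v|\le r/5$ in $\Pi$, let $F(v)$ be the orthogonal projection of $\exp_z(v)-z$ to $\Pi$. By (G3), $|F(v)-v|\le r/100$. For $|u|\le r/6$, the map $v\mapsto u+v-F(v)$ sends the disc to itself. By Brouwer's theorem, the image of $F$ therefore contains the disc of radius $r/6$.

That disc is covered by $\varepsilon$-discs around the projections of the sample points in $B(z,r/5+\varepsilon)\subseteq B(z,9r/20)$. Comparing areas, this ball contains at least $1/(36\delta)$ sample points.

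Taking $z$ to be a geodesic midpoint of $p$ and $q$ proves the claim about edges, since $9/20+8/15<1$. Taking $z\in P$ shows that every degree is $\Omega(1/\delta)$. Hence $n/\delta=O(m)$ and $1/\delta=O(n)$, and together these give $\delta^{-2}=O(m)$. ∎

## 6. Proof of Theorem 1

**Edge paths.** Build $K$ in time $O(dn^2+nm)$. If $\dim M\ge2$, compute the path of Lemma 12 for every edge. By Lemma 13 this takes total time $\tilde O(dmn/\delta)=\tilde O(dm^2)$.

If $\dim M=1$, instead take a shortest path in $K$ that uses only edges of Euclidean length at most $3\varepsilon$. Consecutive sample points on a curve are at arc distance at most $2\varepsilon'\le3\varepsilon$. So this path has length at most $d_M(p,q)$, and it lies within $9\varepsilon^2/(7\rho)\le\zeta\rho$ of $M$. Dijkstra's algorithm finds it in time $\tilde O(m)$.

Give each edge the length of its path as weight. This is at most $1.2r<\rho$, so each path is homotopic in $U$ to its edge. By Lemmas 9 and 10,
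$$\ell_i(K)\le(1+2\delta)(1+10\delta)\,\ell_i(M).\tag{9}$$

**Computing the basis.** We claim that a basis whose $i$-th cycle has weight at most $(1+\delta)\ell_i(K)$ can be found in time $\tilde O(m^2)$.

If $\dim M=1$, the components of $K$ correspond to the closed curves forming $M$, and each has first Betti number one. Apply Theorem 3(b) to each component.

If $\dim M\ge2$, we use the algorithm of Theorem 3(c), after reducing the dimension $\mu$. Put each vertex in a set $Q$ independently with probability $\min\{1,C\delta\log n\}$, for a large constant $C$. By Lemma 13, w.h.p. each edge $pq$ with no endpoint in $Q$ lies in a triangle $pqz$ with $z\in Q$. By Markov's inequality, $O(\log n)$ trials yield such a set $Q$ that meets only $\tilde O(\delta m)$ edges.

In every vector of Lemma 4, replace each such edge $pq$ by $pz+zq$. This is a linear projection whose kernel is spanned by triangle boundaries, which belong to $A_0$. So it preserves the quotient in Lemma 4. It at most doubles the number of nonzero entries, and it reduces the dimension to
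$$\mu=\tilde O(\delta m+n)=\tilde O(\delta m).$$

A loop of weight at most $r$ lies in a ball inside $U$, so it is trivial in $K$ by Lemma 10. We may thus take $\tau_0=r$. Also every $\lambda_j$ is at most $3nr$. By (4) and Lemma 13, the time is
$$\tilde O\bigl((\delta^2m^2+nm+m^{3/2})/\delta\bigr)=\tilde O(m^2).$$

The algorithm need not be told $\dim M$. The procedure for $\dim M\ge2$ uses the dimension only through the counts of neighbors and common neighbors in Lemma 13. These can be checked in time $O(nm)$, and if they fail then $\dim M=1$.

**The output.** Replace each edge of the selected cycles by its path, and sort the resulting polygons $g_1,\dots,g_k$ by length. Their projections form a basis of $H_1(M)$ by Lemma 10. By (9) and $\delta\le1/16$,
$$\operatorname{Len}(g_i)\le(1+\delta)(1+2\delta)(1+10\delta)\,\ell_i(M)\le(1+16\delta)\,\ell_i(M).$$
The loops $\pi(g_1),\dots,\pi(g_i)$ are independent. By (G1), each has length at most $\operatorname{Len}(g_i)/(1-\zeta)$. This proves the lower bound.

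Finally, the selected cycles of $K$, drawn with straight edges, are no longer than the polygons. They lie within $r^2/(7\rho)$ of $M$, so the same argument proves the last assertion of the theorem. ∎

## 7. Proof of Theorem 2

We perturb a manifold between its sample points, as in the lower bound for distances in [AC]. By scaling, it suffices to take $\rho=1/5$. Put $q=\lceil4/\varepsilon\rceil$. Let $\Gamma_0$ be the unit circle in $\mathbb C$, and let $\Gamma_1$ be the curve
$$z(\theta)=R(\theta)e^{i\theta},\qquad R(\theta)=1+\frac{\sin q\theta}{16q^2}.$$
The perturbation $f=z-e^{i\theta}$ satisfies $|f'|\le1/8$ and $|f''|\le1/4$.

For $\Delta=|\theta-\theta'|\le\pi$, we have $|z(\theta)-z(\theta')|\ge(2/\pi-1/8)\Delta\ge\Delta/2$. The distance from $z(\theta')$ to the tangent line at $z(\theta)$ is at most $5\Delta^2/8$. So both curves satisfy
$$\operatorname{dist}(y-x,T_x)\le\tfrac52|y-x|^2\tag{10}$$
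for all their points $x,y$. By [F, Theorem 4.18], their reach is at least $1/5$.

The points $e^{ij\pi/q}$, $0\le j<2q$, lie on both curves. They form an $\varepsilon/2$-sample of each, since $|z'|\le9/8$. Moreover,
$$\operatorname{Len}(\Gamma_1)=\int_0^{2\pi}\sqrt{R^2+R'^2}\ge\int_0^{2\pi}\Bigl(R+\frac{R'^2}{3}\Bigr)=2\pi+\frac{\pi}{768q^2}.$$
This proves the theorem for curves.

For dimension $b\ge2$, take $M_j=\Gamma_j\times S^{b-1}$. Sample it by the product of the points above with an $\varepsilon/2$-sample of the unit sphere. Inequality (10) passes to products, so the reach is still at least $1/5$. Projecting loops to the factors shows that $\ell(M_j)=\operatorname{Len}(\Gamma_j)+2\pi$ for $b=2$, and $\ell(M_j)=\operatorname{Len}(\Gamma_j)$ for $b\ge3$. In both cases $\ell(M_1)/\ell(M_0)\ge1+1/(3072q^2)$. ∎
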